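\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\MM{{\mathcal M}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{\Large\bf Rationally connected threefolds with no terminal\\ Mori dream model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct rationally connected threefolds which are not birational to any Mori dream space with terminal singularities. They are hypersurfaces in $\PP(1,1,2,3)$-bundles over $\PP^1$, and we find all the Mori fibre spaces birational to them. The same examples show that the least Picard number of a smooth projective model of a rationally connected threefold can be arbitrarily large.
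\end{abstract}

\section{Introduction}

Let $X$ be a rationally connected projective variety. If $X$ is a surface, it is birational to $\PP^2$, and one would like to know how good a birational model can be found in higher dimension. Cascini and Gongyo \cite{CG13} asked whether $X$ is always birational to a variety of Fano type. Krylov \cite{Kry18a} and Koll\'ar \cite{Kol17} showed that this fails already for threefolds. A weaker question is whether $X$ is always birational to a Mori dream space (compare \cite{Kry18a}). In this paper we answer it negatively for models with terminal singularities, the class in which the minimal model program takes place. The examples have dimension three, which is the smallest possible.

A normal $\QQ$-factorial projective variety with finitely generated class group is a \emph{Mori dream space} if its Cox ring is finitely generated \cite{HK00}. On such a variety every divisor has a finitely generated section ring, and every nef divisor is semiample. All $\QQ$-factorial varieties of Fano type are Mori dream spaces \cite{BCHM}. Many rationally connected varieties are not, but the failure often depends on the model, as it does for blow-ups of the plane. Moreover, the obstructions in \cite{Kry18a,Kol17} concern the anticanonical class, which need not have any positivity on a Mori dream space.

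Our examples are as follows. Fix $d\ge 2$, and let $P$ be the toric fourfold with Cox ring $\CC[t_0,t_1,x,y,z,w]$, irrelevant ideal $(t_0,t_1)\cap(x,y,z,w)$, and degrees
\[
\begin{array}{c|c|c|c|c}
t_0,\,t_1 & x & y & z & w\\ \hline
F & H-dF & H & 2H-dF & 3H
\end{array}
\]
in $\Cl(P)=\ZZ H\oplus\ZZ F$. This is a $\PP(1,1,2,3)$-bundle over $\PP^1$, and a general member of $|6H+dF|$ is fibred in del Pezzo surfaces of degree one.

\begin{theorem}\label{main}
Let $X\subset P$ be a very general member of $|6H+dF|$. Then $X$ is a rationally connected threefold with the following properties.
\begin{enumerate}[(i)]
\item There are birational maps $X\dashrightarrow X_I$, indexed by the subsets $I\subset\{1,\dots,d\}$, with $X_I\in|6H+dF|$, such that every birational map from $X$ to a Mori fibre space is one of these followed by an isomorphism.
\item On each $X_I$ the divisor $6H-dF$ is big and nef, but not semiample.
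\item Every terminal projective threefold birational to $X$ carries a Weil divisor whose section ring is not finitely generated. In particular, $X$ is not birational to a Mori dream space with terminal singularities.
\item The least Picard number of a smooth projective threefold birational to $X$ is $6d+2$.
\end{enumerate}
\end{theorem}

The restriction on the singularities in (iii) is sharp for these threefolds: in section \ref{canonical} we show that $X$ is birational to a Mori dream space with canonical singularities. We do not decide whether every rationally connected threefold has such a model.

\section*{Relation to birational rigidity}

Birational rigidity of smooth del Pezzo fibrations of low degree was proved, under a twisting condition, by Pukhlikov \cite{Puk98}. Fibrations with quotient singularities have been treated by Krylov \cite{Kry18b}, Okada \cite{Oka20} and Abban--Krylov \cite{AK22}. Rigidity in the usual sense allows one to replace finitely many fibres. This is not enough for our purposes, since the Mori dream space of section \ref{canonical} differs from $X$ only in finitely many fibres. We have to find every terminal replacement of every fibre.

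For most fibres this is done with log canonical thresholds, following Park \cite{Par01}, Cheltsov \cite{Che08} and Pukhlikov \cite{Puk15}. That method fails at the cusp of an anticanonical curve, where the threshold is $5/6$, and there we use the first order variation of the fibre (Proposition \ref{cusp}). The maps $X\dashrightarrow X_I$ are fibrewise versions of the quadratic involutions of \cite{CPR00}; similar maps occur in degree two in \cite{AK22}.

Part (ii) rests on Zariski's observation \cite{Zar62} that a divisor whose restriction to a curve is non-torsion of degree zero is not semiample. To check that our divisor is non-torsion we use Ottem's specialization to the image of an elliptic curve \cite[Section 5]{Ott15}.

\section*{Notation}

We work over $\CC$. A property holds for a very general member of a family if it holds away from countably many proper closed subsets. The total space of a Mori fibre space is always projective, $\QQ$-factorial and terminal, and so are both varieties in a divisorial contraction.

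For a divisorial valuation $v=\ord_E$ we write $k_X(v)$ for the discrepancy of $E$ over $X$. Thus $(X,D)$ is log canonical if $v(D)\le k_X(v)+1$ for all $v$. We use inversion of adjunction \cite{Kaw07} in the following form. Let $S$ be a normal prime divisor on a smooth variety $W$, and $D$ an effective $\QQ$-divisor not containing $S$. If $(S,D|_S)$ is log canonical at a point, then so is $(W,S+D)$. For the minimal model program we refer to \cite{KM98}.

\section{Hypersurfaces in a weighted projective bundle}\label{hyper}

Put $t=t_1/t_0$. In the chart $t_0=1$, a member $X$ of $|6H+dF|$ has equation
\begin{equation}\label{eq}
f=a(t)w^2+c(t;x,y,z)\,w+g(t;x,y,z)=0,
\end{equation}
where $c$ and $g$ have weighted degrees $3$ and $6$ in $x,y,z$. The coefficient of $x^iy^jz^lw^m$ is an arbitrary polynomial in $t$ of degree at most $d(1+i+l)$. Let $b(t)$ be the coefficient of $z^3$. For general $f$ we have $\deg a=d$ and $\deg b=4d$. We also write
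\begin{equation}\label{hs}
c=c_1z+c_3,\qquad c^2-4ag=-4ab\,z^3+h_2z^2+h_4z+h_6,
\end{equation}
where $c_i$ and $h_i$ are forms of degree $i$ in $x,y$ with coefficients in $\CC[t]$.

\begin{lemma}\label{basic}
For general $f$, the morphism $X\to\PP^1$ is a Mori fibre space, $X$ is rationally connected, and $\Cl(X)=\ZZ H\oplus\ZZ F$. The singularities of $X$ are $d$ points of type $\frac13(1,1,2)$ over the roots of $a$, and $4d$ points of type $\frac12(1,1,1)$ over the roots of $b$. If $D\sim_\QQ H+\nu F$ is an effective $\QQ$-divisor, then $K_X+D$ is nef.
\end{lemma}

\begin{proof}
On $P$ the divisor $6H$ is Cartier and base-point free, and $6H+dF$ is ample and base-point free. By Bertini's theorem $X$ is smooth away from the singular locus of $P$, which consists of the sections $\{x=y=z=0\}$ and $\{x=y=w=0\}$. These meet $X$ over the roots of $a$ and $b$ respectively. The roots are simple, so in the charts $w=1$ and $z=1$ we can eliminate $t$ and obtain the stated singularities. Thus $X$ is $\QQ$-factorial and terminal.

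A general member of an ample, base-point free linear system on a normal projective variety of dimension at least four has the same class group as that variety \cite{RS06}. This gives $\Cl(X)$. By adjunction,
\[
K_X=-H+(3d-2)F,
\]
so $X\to\PP^1$ is a Mori fibre space. It is rationally connected by \cite{GHS03}.

On $P$ we have $H^3F=\frac16$ and $(H-dF)\cdot H\cdot(2H-dF)\cdot 3H=0$, so that $H^4=\frac d4$. Hence $H^2F=1$ and $H^3=\frac53d$ on $X$. As $H$ is nef, $0\le D\cdot H^2=\frac53d+\nu$. Therefore $K_X+D\sim_\QQ(3d-2+\nu)F$, where $3d-2+\nu\ge\frac43d-2>0$.
\end{proof}

\subsection{The fibres}

Let $S$ be a fibre of $X\to\PP^1$. Since $a$ and $b$ have no common root, $S$ contains exactly one point $o$ with $x=y=0$. It is the base point of the pencil spanned by $x$ and $y$, which we call the \emph{anticanonical pencil}. A member $C$ of this pencil satisfies $C\equiv H|_S$ and $C^2=1$.

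\begin{lemma}\label{fibres}
Let $f$ be general. Then every fibre $S$ is integral and normal. Every member of the anticanonical pencil is reduced. If it is reducible, it has two components, which are smooth away from $o$ and meet at a smooth point of $S$, and $o$ is singular on $X$.

Let $p\in S$ be a smooth point of $X$, and $C$ a member of the pencil through $p$. Then one of the following holds.
\begin{enumerate}[(A)]
\item $S$ is smooth at $p$, and $C$ is smooth or has a node at $p$.
\item $C$ is irreducible, and near $p$ we have analytically $S=\{u_1u_2=u_3^2\}$ and $C=S\cap\{u_3=0\}$.
\item $C$ is irreducible, and after a change of coordinates on $\PP(1,1,2,3)$ depending holomorphically on a local parameter $t$, the point $p$ is the origin of the chart $x=1$, and $X$ has equation
\[
w^2=z^3+\alpha(t,y)z+\beta(t,y).
\]
Here $\alpha(0,0)=\beta(0,0)=0$, and both $(t,\beta)$ and $(\alpha,\beta)$ are local coordinates on the $(t,y)$-plane. So $S$ is smooth at $p$, and $C$ has an ordinary cusp there.
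\end{enumerate}
There are only finitely many points of type (C).
\end{lemma}

\begin{proof}
At any given point of $\PP^1$, the sextics $f$ and $\partial f/\partial t$ can be prescribed arbitrarily. So for general $f$, a condition of codimension two on this pair holds at no point of $\PP^1$. In particular, the fibres over the roots of $a$ and $b$ are general among the sextics with $a=0$ and $b=0$ respectively. By Bertini's theorem these fibres are smooth away from $o$. Note that $C\setminus\{o\}$ is the curve in the $(z,w)$-plane obtained from \eqref{eq} by giving fixed values to $t$, $x$ and $y$.

Suppose $a=0$. Then $c_1$ and $c_3$ have no common zero, and $C\setminus\{o\}$ has equation $(c_1z+c_3)w+g(z)=0$ with $g$ cubic. This curve is smooth and irreducible unless $c_1z+c_3$ and $g$ have a common root $z_0$. In that case it consists of the line $z=z_0$ and the graph of a polynomial in $z$, which meet transversally.

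Suppose $b=0$. Then $h_2$ and $h_4$ have no common zero. After completing the square, $C\setminus\{o\}$ is the conic $w^2=h_2z^2+h_4z+h_6$. It is smooth and irreducible unless $h_4^2=4h_2h_6$. In that case $h_2\ne0$, so it consists of two lines meeting transversally. Thus (A) holds on all fibres with $ab=0$.

Near a fibre with $ab\neq0$ we bring the equation to the form $w^2=z^3+f_4z+f_6$. Every $C$ is then integral and smooth at $o$. It is a Cartier divisor, so $S$ is smooth wherever $C$ is. In the chart $x=1$ put $\alpha=f_4$, $\beta=f_6$ and $\delta=4\alpha^3+27\beta^2$. Each of the conditions
\begin{gather*}
\alpha=\beta=\partial_y\beta=0,\qquad\quad
\alpha=\beta=\frac{\partial(\alpha,\beta)}{\partial(t,y)}=0,\\
\delta=\partial_y\delta=\partial_y^2\delta=0\ \text{ with }(\alpha,\beta)\ne(0,0)
\end{gather*}
has codimension three at a given point $(t,y)$. So for general $f$ none of them occurs, and the same is true in the chart $y=1$. The curve $C$ is cuspidal exactly when $\alpha=\beta=0$, and the failure of the first two conditions gives (C). Such points are isolated. Near a node of $C$, the surface $S$ is analytically $u_1u_2=\delta(y)$, and the failure of the third condition gives (A) or (B).

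Finally, each fibre is a hypersurface of $\PP(1,1,2,3)$ with isolated singularities, so it is normal and integral.
\end{proof}

\subsection{The models $X_I$}

Let $\tau$ be a root of $a$. Write $a=(t-\tau)a_1$ and $\gamma=c(\tau;x,y,z)/a_1(\tau)$. The substitution
\begin{equation}\label{subst}
w=w'-\frac{\gamma}{t-\tau}
\end{equation}
transforms $f$ into
\[
f'=aw'^2+(c-2a_1\gamma)w'+g+\gamma\,\frac{a_1\gamma-c}{t-\tau}.
\]
This is a polynomial satisfying the same degree bounds as $f$, so it defines a hypersurface $X'\in|6H+dF|$. The substitution is regular over $t=\infty$, because $\gamma$ extends to a section of $3H$. So it defines a birational map $X\dashrightarrow X'$ which is an isomorphism over $\PP^1\setminus\{\tau\}$. For $f'$ the form $\gamma$ is replaced by $-\gamma$. Hence repeating the construction at $\tau$ gives back $f$.

Let $U$ be the variety of equations $f$ for which $a$ has $d$ distinct roots, together with an ordering $\tau_1,\dots,\tau_d$ of these roots. It is irreducible, and finite over an open subset of the space of equations. The construction at $\tau_i$ is an involution of $U$. For $I\subset\{1,\dots,d\}$, let $X_I$ be obtained from $X$ by applying these involutions for $i\in I$, in increasing order. Since $X\mapsto X_I$ is an automorphism of $U$, any given property of the very general member of $|6H+dF|$ holds for all the $X_I$ when $X$ is very general. From now on we assume that Lemmas \ref{basic} and \ref{fibres} apply to each of them.

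\begin{lemma}\label{link}
Let $S\subset X$ and $S'\subset X'$ be the fibres over $\tau$. Let $v$ be the valuation of the weighted blow-up of the singular point $o\in S$ of $X$ with weights $\frac13(1,1,2)$. Then $v=\ord_{S'}$.
\end{lemma}

\begin{proof}
The field $\CC(X)$ is a quadratic extension of the function field $\CC(t,y/x,z/x^2)$ of $\PP^1\times\PP(1,1,2)$. So the valuation $v_\tau$ of the divisor $t=\tau$ in this product has at most two extensions to $\CC(X)$. The equations of $S$ and $S'$ are linear in $w$ and $w'$. Hence both surfaces project birationally to $\PP(1,1,2)$, and $\ord_S$ and $\ord_{S'}$ extend $v_\tau$. They are different, since $w/x^3$ has a pole along $S'$ by \eqref{subst}.

In the chart $w=1$ we have $v(c)=1$ and $v(g)\ge2$, so $v(t-\tau)=v(a)=1$. The exceptional divisor is $\PP(1,1,2)$ with coordinates $x,y,z$. So $v$ also extends $v_\tau$. As $v\ne\ord_S$, the lemma follows.
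\end{proof}

\section{A nef divisor which is not semiample}\label{nef}

\begin{proposition}\label{notsemi}
On a very general $X\in|6H+dF|$, the Cartier divisor $L=6H-dF$ is big and nef, but not semiample. Its section ring is not finitely generated.
\end{proposition}

\begin{proof}
The surface $\{x=z=0\}\subset P$ is $\PP^1\times\PP(1,3)$. We identify it with $\PP^1\times\PP^1$ using the coordinates $(y^3:w)$, so that $F$ and $6H$ restrict to $\OO(1,0)$ and $\OO(0,2)$. It meets $X$ in a very general curve $\Gamma\in|\OO(d,2)|$, and $L|_\Gamma=\OO_\Gamma(-d,2)$ has degree zero.

The monomials $t_i^{5d}x^6$ and $t_i^{2d}z^3$ are sections of $L$, so the base locus of $L$ lies in the irreducible curve $\Gamma$. Hence $L$ is nef. It is big, since $L=2(H-dF)+(4H+dF)$ is the sum of an effective divisor and an ample one.

We now show that no positive multiple of $L|_\Gamma$ has a section, by specializing $\Gamma$ as in \cite[Section 5]{Ott15}. On an elliptic curve $E$, choose line bundles $N_1$ and $N_2$ of degrees $2$ and $d$ such that $N_1^{-d}\otimes N_2^{2}$ is not torsion. Base-point free pencils in $|N_1|$ and $|N_2|$ give a morphism $E\to\PP^1\times\PP^1$. It is birational onto its image $\Gamma_0$: otherwise the second pencil would factor through the first, and $N_2^2\simeq N_1^d$. So $\Gamma_0$ is an integral member of $|\OO(d,2)|$, and for $m\ge1$
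\[
H^0(\Gamma_0,\OO(-md,2m))\subset H^0(E,(N_1^{-d}\otimes N_2^2)^m)=0.
\]
By semicontinuity, the same groups vanish on the very general curve $\Gamma$.

Thus $L$ is not semiample. A big and nef Cartier divisor on a normal projective variety has a finitely generated section ring only if it is semiample \cite[Theorem 2.3.15]{Laz04}, which gives the last statement.
\end{proof}

\section{Singularities of divisors on $X$}\label{sing}

In this section $D\sim_\QQ H+\nu F$ is an effective $\QQ$-divisor on $X$ whose support contains no fibre. Our aim is the inequality $v(D)\le k_X(v)$ for the valuations $v$ of divisorial contractions with centre in a fibre. These contractions are described by the following two theorems.

\begin{theorem}[Kawamata \cite{Kaw96}]\label{kawamata}
If the centre of a threefold divisorial contraction contains a terminal quotient point of type $\frac1r(1,s,r-s)$, then the contraction is the weighted blow-up of that point with weights $\frac1r(1,s,r-s)$. Its discrepancy is $\frac1r$.
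\end{theorem}

\begin{theorem}[Kawakita \cite{Kaw01}]\label{kawakita}
A threefold divisorial contraction to a smooth point is a weighted blow-up with weights $(1,r,s)$ in suitable local parameters, where $r\le s$ are coprime positive integers. Its discrepancy is $r+s$.
\end{theorem}

\subsection{Smooth points}

We begin with the points at which the fibre alone gives the bound. The argument is the usual one for del Pezzo surfaces of degree one (see \cite{Par01,Che08}).

\begin{lemma}\label{lc}
Let $p\in S$ be a point of type (A) or (B). Then $(S,D|_S)$ is log canonical at $p$. Consequently $v(D)\le k_X(v)$ for every divisorial valuation $v$ whose centre lies in $S$ and contains $p$.
\end{lemma}

\begin{proof}
Let $C$ be as in Lemma \ref{fibres}. The pair $(S,C)$ is log canonical at $p$, so we may assume $D|_S\ne C$. Subtracting the largest possible multiple of $C$, write $D|_S=\lambda C+(1-\lambda)B$ with $0\le\lambda<1$. Here $B\equiv C$ is effective, and its support does not contain some component $C_1$ of $C$. By convexity it suffices to show that $(S,B)$ is log canonical at $p$. We use Mumford's intersection numbers on $S$.

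Suppose $p$ has type (A). If $p\in C_1$, then $\mult_pB\le B\cdot C_1\le1$, and we are done. Otherwise $C=C_1+C_2$, and $C_2$ is smooth at $p$. Write $B=\mu C_2+B'$, where $B'$ contains neither component. Since $C_1\cdot C_2\ge1$, we have $\mu\le B\cdot C_1\le 1$. Also $B'\cdot C_2\le B'\cdot C\le1$. By inversion of adjunction $(S,C_2+B')$ is log canonical at $p$, and hence so is $(S,B)$.

Suppose $p$ has type (B), so that $C=C_1$. The blow-up $\widetilde S\to S$ of $p$ is crepant, and its exceptional curve $G$ satisfies $G^2=-2$ and $G\cdot\widetilde C=2$. Write the pullback of $B$ as $\widetilde B+\mu G$. Then $0\le\widetilde B\cdot\widetilde C=1-2\mu$, so $\widetilde B\cdot G=2\mu\le1$. Thus $(\widetilde S,G+\widetilde B)$ is log canonical near $G$, and $(S,B)$ is log canonical at $p$.

By inversion of adjunction $(X,S+D)$ is log canonical at $p$. So for $v$ as in the statement, $v(D)\le k_X(v)+1-v(S)\le k_X(v)$.
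\end{proof}

At a cusp the pair $(S,C)$ is not log canonical, and we need the neighbouring fibres.

\begin{proposition}\label{cusp}
Let $p\in S$ be a point of type (C), and let $v$ be the valuation of a divisorial contraction with centre $p$. Then $v(D)\le k_X(v)$.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma \ref{fibres}(C), so that $S=\{t=0\}$ and $t,z,w$ are local coordinates on $X$. Write $D|_S=\lambda C+B$, where $B$ does not contain $C$. Then
\begin{equation}\label{multB}
2\mult_pB\le B\cdot C=1-\lambda.
\end{equation}
In particular $m=\mult_pD\le2\lambda+\frac12(1-\lambda)\le2$.

\medskip\noindent\emph{Case 1: $v(t)=1$.} Let $\widetilde X\to X$ be the blow-up of $p$, with exceptional plane $G$. Let $\widetilde D$ be the strict transform of $D$ and $\Theta=\widetilde D|_G$. This is an effective $\QQ$-divisor of degree $m$. Let $G^\circ\subset G$ be the affine plane $t\neq0$. We claim that $(G^\circ,\Theta)$ is log canonical.

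Since $(t,\beta)$ and $(\alpha,\beta)$ are both local coordinates, we have $\alpha\equiv\kappa t$ modulo $(t^2,\beta)$ for some constant $\kappa\ne0$. The equation $\beta=w^2-z^3-\alpha z$ then shows that on $X$
\[
\beta=w^2-\kappa tz+(\text{terms of order at least three in }t,z,w).
\]
For $\xi\in\CC$, let $T_\xi$ be the germ of surface $\beta=\xi t^2$. Its strict transform $\widetilde T_\xi$ cuts out on $G$ the smooth conic
\[
Q_\xi=\{w^2-\kappa tz=\xi t^2\}.
\]
These conics cover $G^\circ$. Since $\beta$ is a function of $t$ and $y$ only, and $\partial_y\beta\neq0$, the surface $T_\xi$ meets a nearby fibre $\{t=\varepsilon\}$ in an open subset of a single member $C_\varepsilon$ of its anticanonical pencil. The curve $C_\varepsilon$ is integral, and $D\cdot C_\varepsilon=1$.

Suppose that $Q_\xi$ is not a component of $\Theta$. Near $G^\circ$ the function $t$ is an equation of $G$. So the local intersection number $(\Theta\cdot Q_\xi)_q$ at $q\in G^\circ$ is that of the three divisors $\widetilde D$, $\widetilde T_\xi$ and $\{t=0\}$, which meet properly. When $\{t=0\}$ is moved to $\{t=\varepsilon\}$, each such point splits into isolated points of $D\cap C_\varepsilon$ with the same total multiplicity. Therefore
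\begin{equation}\label{conics}
\sum_{q\in G^\circ}(\Theta\cdot Q_\xi)_q\le D\cdot C_\varepsilon=1.
\end{equation}

Now fix $q\in G^\circ$, and let $Q=Q_{\xi_0}$ be the conic through it. Write $\Theta=\mu Q+\Theta'$, where $\Theta'$ does not contain $Q$. Then $\mu\le m/2\le1$. Applying \eqref{conics} to general $\xi$ near $\xi_0$ gives $(\Theta'\cdot Q)_q\le1$. By inversion of adjunction $(G,Q+\Theta')$ is log canonical at $q$, which proves the claim.

It follows that $(\widetilde X,G+\widetilde D)$ is log canonical near $G^\circ$. Let $\widetilde S$ be the strict transform of $S$. From $1=v(t)=v(G)+v(\widetilde S)$ we get $v(G)=1$ and $v(\widetilde S)=0$. So the centre of $v$ on $\widetilde X$ meets $G^\circ$, and $v(\widetilde D)\le k_{\widetilde X}(v)$. Hence
\[
v(D)=v(\widetilde D)+m\le k_{\widetilde X}(v)+2=k_X(v).
\]

\medskip\noindent\emph{Case 2: $v(t)\ge2$.} By Theorem \ref{kawakita}, $v$ is monomial with weights $1\le r\le s$ in local parameters $u_1,u_2,u_3$, and we must show that $v(D)\le r+s$. The linear part of $t$ contains no parameter of weight one. We define a monomial valuation $v_0$ on $S$ as follows.
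\begin{enumerate}[(a)]
\item If the linear part of $t$ contains $u_2$, then $r\ge2$, the functions $u_1,u_3$ are local parameters on $S$, and $u_2|_S\in(u_1^2,u_3)$. Give $u_1,u_3$ the weights $r_0=r/2$ and $s_0=s$.
\item Otherwise the linear part of $t$ is a multiple of $u_3$. Then $s\ge2$, the functions $u_1,u_2$ are local parameters on $S$, and $u_3|_S\in(u_1,u_2)^2$. Give $u_1,u_2$ the weights $r_0=s/2$ and $s_0=\max(r,s/2)$.
\end{enumerate}
In both cases $r_0\le s_0\le s$, and $v_0(u_i|_S)\ge v(u_i)$ for $i=1,2,3$. As $v$ is monomial, this implies $v(D)\le v_0(D|_S)$.

Every effective $\QQ$-divisor $B'$ on $S$ satisfies $v_0(B')\le s_0\mult_pB'$. A smooth branch meets an ordinary cusp with multiplicity at most three, so the equation of $C$ contains $u_1^2$ or $u_1^3$. Hence $v_0(C)\le\min(3r_0,2s_0)$. This minimum is at most $r+s$. Indeed, $3r_0\le r+s$ in case (a), and also in case (b) if $r\ge s/2$; in the remaining case $2s_0=s$. Using \eqref{multB} we obtain
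\[
v(D)\le\lambda v_0(C)+v_0(B)\le\lambda(r+s)+\tfrac12(1-\lambda)s\le r+s.\qedhere
\]
\end{proof}

\subsection{Singular points}

\begin{lemma}\label{half}
Let $v$ be the valuation of the weighted blow-up of a point $o\in X$ of type $\frac12(1,1,1)$. Then $v(D)\le\frac12=k_X(v)$.
\end{lemma}

\begin{proof}
The chart $z=1$ is a smooth double cover of a neighbourhood of $o$. On it, the preimage of $D$ has multiplicity $2v(D)$ at the origin. Let $C$ be a general member of the anticanonical pencil in the fibre through $o$. It is irreducible and not contained in $D$. In suitable coordinates its preimage is the plane curve $w^2=h_2u^2+h_4u^4+h_6u^6$, which has multiplicity two at the origin. So the local intersection number on the cover is at least $4v(D)$, and $1=D\cdot C\ge2v(D)$.
\end{proof}

At a point of index three the inequality can fail, but it then holds after changing the model.

\begin{lemma}\label{third}
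Let $X\dashrightarrow X'$ be the map \eqref{subst} at a root $\tau$ of $a$, and let $D'$ be the strict transform of $D$. Let $v$ and $v'$ be the valuations of the weighted blow-ups of the points of type $\frac13(1,1,2)$ over $\tau$ on $X$ and $X'$. Then $v(D)\le k_X(v)$ or $v'(D')\le k_{X'}(v')$.
\end{lemma}

\begin{proof}
On a common resolution, take the pullback of $K_X+D$ minus the pullback of $K_{X'}+D'$, with compatible canonical divisors. This $\QQ$-divisor is supported in the fibre over $\tau$ and is numerically trivial over $\PP^1$. Hence it is a rational multiple of that fibre. In other words, there is $\theta\in\QQ$ such that
\[
\big(k_{X'}(u)-u(D')\big)-\big(k_X(u)-u(D)\big)=\theta\,u(t-\tau)
\]
for every divisorial valuation $u$ centred over $\tau$. By Lemma \ref{link} and symmetry, $v=\ord_{S'}$ and $v'=\ord_S$. Taking $u=v$ gives $k_X(v)-v(D)=-\theta$, and taking $u=v'$ gives $k_{X'}(v')-v'(D')=\theta$. One of these numbers is non-negative.
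\end{proof}

\section{Terminal models of $X$}\label{models}

We use the Noether--Fano method in the following form.

\begin{theorem}[Corti {\cite[2.10 and 4.2]{Cor95}}]\label{corti}
Let $X\to B$ and $\pi\colon V\to B'$ be three-dimensional Mori fibre spaces, and $\phi\colon X\dashrightarrow V$ a birational map. Let $\MM$ be the strict transform on $X$ of a very ample linear system $|-n'K_V+\pi^*A|$, with $n'>0$ and $A$ ample. Let $n>0$ be the rational number for which $K_X+\frac1n\MM$ is numerically trivial over $B$.
\begin{enumerate}[(i)]
\item If $(X,\frac1n\MM)$ is not canonical, there is a divisorial contraction onto $X$ whose valuation $v$ satisfies $v(\MM)>n\,k_X(v)$.
\item If $(X,\frac1n\MM)$ is canonical and $K_X+\frac1n\MM$ is nef, then $\phi$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\phi\colon X\dashrightarrow V$ be a birational map to a Mori fibre space, and let $\MM$ and $n$ be as in Theorem \ref{corti}. A general member $M\in\MM$ is irreducible and dominates $\PP^1$. Put $D=\frac1nM$, so that $D\sim_\QQ H+\nu F$ for some $\nu$.

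Apply Lemma \ref{third} at $\tau_1,\dots,\tau_d$ in turn. The map at one root changes neither the other fibres nor the number $n$. So after replacing $X$ by a suitable $X_I$, we may assume that $v(D)\le k_X(v)$ for the weighted blow-up of every point of type $\frac13(1,1,2)$. We must show that $\phi$ is then an isomorphism. By Lemma \ref{basic} the divisor $K_X+D$ is nef, so it suffices to prove that $(X,\frac1n\MM)$ is canonical.

Suppose it is not. Let $v$ be given by Theorem \ref{corti}(i), and let $Z\subset X$ be its centre. Then $v(D)>k_X(v)$. By Theorem \ref{kawamata}, Lemma \ref{half} and the choice of model, $Z$ lies in the smooth locus of $X$.

If $Z$ lies in a fibre, it contains no point of type (A) or (B), by Lemma \ref{lc}. So $Z$ is one of the finitely many points of type (C), which contradicts Proposition \ref{cusp}.

If $Z$ dominates $\PP^1$, it is a curve with $\mult_Z\MM>n$. Two general members of $\MM$ cut out on a general fibre $S$ two curves without common components. Both have multiplicity greater than $n$ at a point of $Z\cap S$. This is impossible, as their intersection number is $n^2$.

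(ii) This is Proposition \ref{notsemi}, applied to each $X_I$.

(iii) Let $Y$ be a terminal projective threefold birational to $X$. Passing to a small $\QQ$-factorialization does not change the section rings of Weil divisors, so we may assume that $Y$ is $\QQ$-factorial. Since $Y$ is uniruled, the minimal model program ends with a Mori fibre space. By (i) we obtain a birational map $\psi\colon Y\dashrightarrow X_I$ whose inverse contracts no divisor.

Let $q_1\colon W\to Y$ and $q_2\colon W\to X_I$ be a common resolution, and put $L_Y=q_{1*}q_2^*L$. Every section of $mL$ pulls back to a section of $mL_Y$. Conversely, every section of $mL_Y$ is a section of $mL$, because each prime divisor of $X_I$ appears on $Y$. So $L_Y$ and $L$ have the same section ring, and this is not finitely generated by Proposition \ref{notsemi}.

(iv) Now let $Y$ be smooth, and keep the map $\psi$. Discrepancies do not decrease in the minimal model program, and a valuation which is exceptional over $Y$ has discrepancy at least one. Hence every valuation $v$ with $0<k_{X_I}(v)<1$ is a prime divisor of $Y$ contracted by $\psi$. A point of type $\frac12(1,1,1)$ gives one such valuation. A point of type $\frac13(1,1,2)$ gives two, with weights $\frac13(1,1,2)$ and $\frac13(2,2,1)$. Therefore
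\[
\rho(Y)\ge\rho(X_I)+4d+2d=6d+2.
\]
Equality is attained. The weighted blow-up of a point of type $\frac13(1,1,2)$ has a single singular point, of type $\frac12(1,1,1)$, and such a point is resolved by one blow-up. So $X$ has a projective resolution with $6d$ exceptional divisors.
\end{proof}

\begin{example}
For $d=2$, the threefold $X$ has two points of index three and eight of index two, and the curve $\Gamma$ of section \ref{nef} is elliptic. Every smooth projective threefold birational to $X$ has Picard number at least $14$, and none has a finitely generated Cox ring.
\end{example}

\section{A model with canonical singularities}\label{canonical}

The obstruction of section \ref{nef} disappears when the fibres through the singular points of $X$ are put in Weierstrass form. This introduces only mild non-isolated singularities.

\begin{proposition}
A general $X\in|6H+dF|$ is birational to a Mori dream space with canonical singularities.
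\end{proposition}

\begin{proof}
Put $e=-4ab$, $z_1=ez$ and $w_1=e(2aw+c)$. By \eqref{hs}, $X$ is birational to the hypersurface
\[
X^\sharp=\{w_1^2=z_1^3+h_2z_1^2+h_4ez_1+h_6e^2\}
\]
in the $\PP(1,1,2,3)$-bundle with coordinates $x,y,z_1,w_1$, where $z_1$ and $w_1$ have degrees $2H+4dF$ and $3H+6dF$. The two threefolds are isomorphic where $e\neq0$.

Over a root of $e$ the fibre $w_1^2=z_1^2(z_1+h_2)$ is integral, and it is smooth away from the curve $z_1=w_1=0$. The function $e$ is a local parameter on $\PP^1$ there, and $h_2,h_4,h_6$ have no common zero. For a root of $b$ this was noted in the proof of Lemma \ref{fibres}; for a root of $a$ it follows from $(h_2,h_4,h_6)=(c_1^2,2c_1c_3,c_3^2)$. So at each point of the curve, the quadratic part of the equation of $X^\sharp$ has rank at least two. Thus $X^\sharp$ is normal, and these singularities are of type $cA$, hence canonical.

The generic fibre of $X^\sharp\to\PP^1$ is that of $X$, and all closed fibres are integral. So $\Cl(X^\sharp)$ is finitely generated of rank two. Forgetting $w_1$ gives a finite double cover $\pi\colon X^\sharp\to T$, where $T$ is a toric $\PP(1,1,2)$-bundle over $\PP^1$. The subgroup $\pi^*\Pic(T)$ has finite index in $\Cl(X^\sharp)$, so $X^\sharp$ is $\QQ$-factorial. Moreover,
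\[
\bigoplus_{N\in\Pic(T)}H^0(X^\sharp,\pi^*N)=\bigoplus_{N\in\Pic(T)}\Big(H^0(T,N)\oplus w_1H^0(T,N-3H-6dF)\Big)
\]
is a finite module over the finitely generated ring $\bigoplus_NH^0(T,N)$. Hence $X^\sharp$ is a Mori dream space by \cite[Proposition 2.9]{HK00}.
\end{proof}

This leaves the following question open.

\medskip\noindent{\bf Question.} Is every rationally connected threefold birational to a Mori dream space with canonical singularities?

\end{document}
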